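\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bM}{\mathbf M}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\Ceff}{C_{\mathrm{eff}}}

\begin{document}
\title{\bf The radius of Abelian sandpile avalanches in dimensions
$d\geq 2$ and on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract:}
We bound the probability that one grain, added to the stationary Abelian
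sandpile on $\Z^d$, causes a toppling at distance $r$. The bound is a
constant times $1/\log r$ for $d=2$, $1/r$ for $d=3$, $r^{-2}\log r$ for
$d=4$ and $r^{-2}$ for $d\ge5$. It is new for $d=2,3,4$. The two-dimensional
bound holds on every graph quasi-isometric to $\Z^2$, planar or not. As a
consequence, avalanches on a transitive graph are almost surely finite if and
only if the graph is not quasi-isometric to $\Z$. We also construct a mixing
stationary sandpile process on $\Z^2$. The main tool is a maximal inequality
for the branches of a uniform rooted spanning forest, which holds with the
same constant on all finite graphs.
\end{quote}
\normalsize

\section{Introduction}

In the sandpile model of Bak, Tang and Wiesenfeld \cite{btw}, a single grain
can set off an avalanche of topplings of almost any size. Dhar \cite{dhar}
found the group structure of the model and computed the mean number of
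topplings, and Majumdar and Dhar \cite{md} coded its recurrent configurations
by spanning trees. Ivashkevich, Ktitarev and Priezzhev \cite{ikp} cut an
avalanche into waves, each of which is described by a spanning forest with
two components. No comparable description of a whole avalanche is known.

On the rigorous side, Athreya and J\'arai \cite{aj} constructed the infinite
volume limit $\mu$ of the stationary measures on $\Z^d$. J\'arai and Redig
\cite{jr} proved that for $d\ge3$ avalanches are $\mu$-almost surely finite,
and used this to build a stationary process. Their argument extends to all
transient transitive graphs \cite{jarai,lms}. Later work has concerned the
tail of the avalanche radius $R$. Polynomial upper bounds for $d\ge3$, and
lower bounds for $d\ge2$, were given by Bhupatiraju, Hanson and J\'arai
\cite{bhj}. For $d\ge5$, Hutchcroft \cite{hut} showed that $\mu(R\ge r)$ is of
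order $r^{-2}$. For $d=4$, the forest estimates of Hutchcroft and Sousi
\cite{hs} give the upper bound $r^{-2}(\log r)^{1+o(1)}$. For $d=3$, Li, Liu
and Shiraishi \cite{lls} obtained the upper bound $r^{-1+o(1)}$.

Finiteness for $d=2$, where the mean number of waves is infinite, was settled
only recently by Bou-Rabee \cite{br}. He proved
$\mu(R\ge r)\le C(\log r)^{-a}$ for some unspecified $a>0$. He first reduces
the problem to one about spanning trees, by counting only those waves that
contain certain marked vertices which the next wave fails to cover. He then
treats the tree problem by planar duality and a multiscale second moment
argument.

In this paper we prove, by one method in all dimensions, that
\[
 \mu(R\ge r)\le \frac{C}{\kappa_d(r)},\qquad
 \kappa_d(r)=\begin{cases}
  \log r & d=2,\\ r & d=3,\\ r^2/\log r & d=4,\\ r^2 & d\ge5.
 \end{cases}
\]
Thus one can take $a=1$ in two dimensions, and the $o(1)$ terms can be removed
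in dimensions three and four. For $d=2$ we follow Bou-Rabee's reduction, but
the only geometric input we need afterwards is a lower bound on the effective
conductance between two long connected sets. This gives a criterion for
finiteness of avalanches on general graphs. It covers the non-planar graphs of
quadratic growth that were missing from the classification of transitive
graphs.

The new ingredient is an inequality resembling Doob's maximal inequality. Take
a uniform spanning forest with a prescribed set of roots, and an independent
random walk stopped at the roots. Suppose that the walk ends at the root $b$
with probability $p$. We show that with probability at least $1-6p/\lambda$,
every branch of the forest growing from $b$ is hit by the walk with
probability less than $\lambda$. The proof adapts Hutchcroft's idea \cite{hut}
of pruning a tree by a stationary dynamics, together with an induction in the
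style of Kozma and Nachmias \cite{kn}. The difference is that we measure a
branch by its hitting probability rather than its length, and weight it by the
harmonic measure of its tip. The induction then closes on every graph. The
conductance martingale of Morris \cite{morris,lms} is an earlier tool in a
similar spirit.

We do not obtain the power law predicted for $d=2$ in \cite{pki}, and a wide
gap remains between our bound and the lower bound $r^{-3/4+o(1)}$ of
\cite{bhj}. We prove no new lower bounds on $\Z^d$.

The plan is as follows. Section \ref{sec:defs} contains the definitions and
the statements. Section \ref{sec:waves} relates waves to forests. In Section
\ref{sec:finite} we state the maximal inequality and deduce the general
criterion and the case $d=2$. The inequality is proved in Section
\ref{sec:max}. Section \ref{sec:high} treats $d\ge3$, Section \ref{sec:trans}
transitive graphs, and Section \ref{sec:process} the stationary process on
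$\Z^2$.

\section{Notation and definitions}\label{sec:defs}

Let $\Gamma$ be an infinite, connected, locally finite simple graph, with graph
distance $\dist$. For a finite set $V$ of vertices, the wired graph $\Gamma_V$
is obtained by identifying all vertices outside $V$ to a sink $s$ and removing
loops. We write $\tau_V$ for its number of spanning trees, and $\Delta_V$ for
the degree matrix minus the adjacency matrix of $\Gamma$, restricted to $V$.

A configuration $\eta$ assigns a height in $\{1,2,\dots\}$ to each vertex. A
vertex $x$ is unstable if $\eta(x)>\deg(x)$. It may then topple, sending one
grain along each of its edges. In volume $V$, grains sent to $s$ are lost.
Toppling unstable vertices in any order leads to the same stable
configuration, with the same number of topplings at each vertex. For stable
$\eta$, let $a_{x,V}\eta$ be the stabilization of $\eta+\delta_x$ in $V$, and
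let $N_V(x,y,\eta)$ be the number of topplings at $y$ that it takes.

The letters $c,C$ denote positive constants that depend only on the graph and
may change from line to line. We write $\Pr_y$ for the law of simple random
walk started at $y$.

\subsection{Recurrent configurations and spanning forests}

A stable configuration on $V$ is recurrent if there is no non-empty
$U\subseteq V$ in which every vertex has height at most its number of
neighbours in $U$. Let $\cR_V$ be the set of recurrent configurations and
$\mu_V$ the uniform measure on it. By \cite{dhar}, each $a_{x,V}$ permutes
$\cR_V$, and
\begin{equation}\label{e:dhar}
 |\cR_V|=\det\Delta_V=\tau_V,\qquad
 \E_{\mu_V}N_V(x,y,\eta)=(\Delta_V^{-1})_{xy}.
\end{equation}

Let $Z$ be a non-empty set of vertices, called roots, in a finite connected
multigraph without loops. We write $\cF_Z$ for the set of spanning forests
with exactly one root in each component, and $\PP_Z$ for the uniform measure on
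$\cF_Z$. The component of $b\in Z$ in $F\in\cF_Z$ is denoted $T_b$. Edges are
oriented towards the roots, so each vertex outside $Z$ has one outgoing edge.

A \emph{path from $b$} is a self-avoiding path, possibly of length zero, that
starts at $b$ and contains no other root. It is a \emph{branch} of $T_b$ if it
is contained in $F$. We use the same letter for a path and its vertex set.
Given that a path $\alpha$ from $b$ is a branch, the remaining edges of $F$
have law $\PP_{Z\cup\alpha}$. By Wilson's theorem \cite{wilson}, the path in
$F$ from a vertex $y$ to its root is distributed as the loop-erasure $\LE$ of a
random walk from $y$ stopped on hitting $Z$. In particular,
\begin{equation}\label{e:wilson}
 \PP_Z(y\in T_b)=\Pr\nolimits_y(\text{the walk first hits $Z$ at $b$}).
\end{equation}

\subsection{Infinite volume: statement of results}

For a stable configuration on $\Gamma$, the numbers $N_V(x,y,\eta)$ increase
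with $V$. Call their limit $N(x,y,\eta)$. The avalanche cluster and its radius
are
\[
 \cC_x=\{y:N(x,y,\eta)>0\},\qquad R_x=\sup\{\dist(x,y):y\in\cC_x\},
\]
with $R_x=0$ if nothing topples. Under $\mu_V$ the same symbols refer to the
avalanche in $V$. For an integer $r\ge1$, the event $\{R_x<r\}$ says that
stabilizing the vertices at distance less than $r$ from $x$ leaves those at
distance $r$ stable. So it is a cylinder event, and it is the same event in
$\Gamma$ and in all large $V$. On it, the total number of topplings is finite.

We write $\mu$ for the weak limit of $\mu_V$ as $V\uparrow\Gamma$, when it
exists. It does on $\Z^d$, $d\ge2$ \cite{aj,jr}. As in \cite{jr}, a measure has
the \emph{finite avalanche property} if almost surely $R_x<\infty$ for all $x$.

\begin{theorem}\label{thm:zd}
Let $\Gamma=\Z^d$, $d\ge2$. Then $\mu(R_0\ge r)\le C/\kappa_d(r)$ for all
$r\ge2$.
\end{theorem}

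The case $d=2$ is a consequence of a general bound. For disjoint sets of
vertices $K$ and $L$, put
\[
 \Ceff(K,L)=\inf\Big\{\sum_{\text{edges }uv}(f(u)-f(v))^2:\
 f=0\text{ on }K,\ f=1\text{ on }L\Big\}.
\]
Let $\lambda(\rho,r)$ be the infimum of $\Ceff(K,L)$ over all vertices $x$ of
$\Gamma$ and all disjoint connected sets $K,L$, each of which contains both a
vertex at distance at most $\rho$ from $x$ and a vertex at distance at least
$r$ from $x$.

\begin{theorem}\label{thm:general}
(i) Suppose that $\lambda(\rho,r)\to\infty$ as $r\to\infty$, for every $\rho$.
Then $\mu$ exists, and for all vertices $x$ and integers $\rho,r\ge1$,
\begin{equation}\label{e:general}
 \mu(R_x\ge r)\le\frac{6}{\lambda(1,\rho)}+\frac{6}{\lambda(2\rho,r)}.
\end{equation}
In particular, $\mu$ has the finite avalanche property.

(ii) If $\Gamma$ is quasi-isometric to $\Z^2$, then the hypothesis of (i)
holds, and $\mu(R_x\ge r)\le C/\log r$ for all $x$ and all $r\ge2$.
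\end{theorem}

Existence of $\mu$ alone does not imply the finite avalanche property, as the
Vicsek graph shows \cite{hks}. For transitive graphs we get a complete answer.

\begin{theorem}\label{thm:trans}
Let $\Gamma$ be vertex-transitive. If $\Gamma$ is not quasi-isometric to $\Z$,
then $\mu$ exists and has the finite avalanche property. If $\Gamma$ is
quasi-isometric to $\Z$, then no weak limit point of $\mu_V$, as
$V\uparrow\Gamma$, has this property.
\end{theorem}

Before turning to the proofs, we record what Theorem \ref{thm:zd} gives for the
total number of topplings $S=\sum_yN(0,y,\eta)$, and hence for $|\cC_0|\le S$.

\begin{corollary}
On $\Z^d$, for $n\ge2$, the probability $\mu(S\ge n)$ is at most $C/\log n$ if
$d=2$, $Cn^{-1/3}$ if $d=3$, $C(n^{-1}\log n)^{1/2}$ if $d=4$, and $Cn^{-1/2}$
if $d\ge5$.
\end{corollary}

\begin{proof}
Let $d=2$ and $V=[-r,r]^2$. On $\{R_0<r\}$ we have
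$\Delta_VN(0,\cdot,\eta)\le4$ in $V$. Hence $N(0,\cdot,\eta)\le Cr^2$ and
$S\le Cr^4$, and we take $r$ to be a small multiple of $n^{1/4}$.

For $d\ge3$, formula \eqref{e:dhar} gives
$\E_\mu N(0,y,\eta)\le C(1+|y|)^{2-d}$; see \cite[Section 3]{jr}. By Markov's
inequality, $\mu(S\ge n)\le C/\kappa_d(r)+Cr^2/n$. Now optimize over $r$.
\end{proof}

\section{Waves and two-component forests}\label{sec:waves}

Fix a finite $V$ and $o\in V$, and add a grain at $o$ to $\eta\in\cR_V$. If $o$
is unstable, topple it once and then stabilize $V\setminus\{o\}$. The set of
vertices that toppled is the first wave. Repeat this until $o$ is stable. There
are $N_V(o,o,\eta)$ waves, and their union is $\cC_o$. Within a wave, a vertex
could topple a second time only after a neighbour had done so. Hence each
vertex of a wave topples exactly once, and the height at $o$ just before any
wave is $\deg(o)+1$.

Part (i) below is the correspondence of \cite{ikp}; see also \cite{jr,bhj}.
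Part (ii) is the basis of the reduction in \cite{br}. It combines an
observation of \cite{pki} with burning in phases, as in \cite{jw}. We give a
proof for general graphs, burning one edge at a time as in \cite{clb}.

\begin{proposition}\label{prop:waves}
There is a bijection from the set of pairs $(\eta,k)$, where $\eta\in\cR_V$ and
$1\le k\le N_V(o,o,\eta)$, onto the set $\cF_{\{o,s\}}$ of forests of
$\Gamma_V$, with the following properties.
\begin{itemize}
\item[(i)] The $k$-th wave is the vertex set of $T_o$.
\item[(ii)] If $z\in T_o$, and no vertex of the branch from $o$ to $z$ is
adjacent to $T_s$, then there is a $(k+1)$-th wave and it contains $z$.
\item[(iii)] If $o$ is adjacent to $T_s$, then the $k$-th wave is the last.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\xi$ be the configuration on $V\setminus\{o\}$ just before the $k$-th
wave. It belongs to $\cR_{V\setminus\{o\}}$, since it is obtained from the
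restriction of $\eta$ by addition operators in that volume. Moreover, $\xi$
determines $(\eta,k)$. Indeed, putting height $\deg(o)+1$ at $o$ and
stabilizing gives $a_{o,V}\eta$, and hence $\eta$. It also determines $k$,
because $\Delta_V$ is invertible, so that no configuration occurs twice in an
avalanche.

Let $W$ be the $k$-th wave, and let $W^\circ$ be the set of vertices of $W$ all
of whose neighbours lie in $W$. Fix an ordering of the edges of $\Gamma_V$, and
declare $o$ and $s$ burnt. A step consists in \emph{using} an edge, not used
before, from a burnt vertex $y$ to an unburnt vertex $x$. If $\xi(x)$ plus the
number of edges used towards $x$ now exceeds $\deg(x)$, then $x$ burns and the
edge is put into $F$. There are three phases. In each of them we always use the
first eligible edge, and continue until none is left.
\begin{itemize}
\item In phase 1, the eligible edges are those with $y\ne s$ and
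$x\in W^\circ$.
\item In phase 2, they are those with $y\neq s$.
\item In phase 3, all edges are eligible.
\end{itemize}
Since $\xi$ is recurrent, every vertex burns, and so $F\in\cF_{\{o,s\}}$.

After $o$ has toppled, the vertices burnt in phases 1 and 2 can be toppled in
the order in which they burn, and this leaves $V\setminus\{o\}$ stable.
Together with $o$, they therefore form $W$. No edge out of $W$ is left for
phase 3, and (i) follows.

The forest $F$ determines $W$, and hence $W^\circ$. So the procedure can be
replayed from $F$: an edge burns its endpoint exactly when it belongs to $F$.
This recovers $\xi(x)$ as $\deg(x)+1$ minus the number of edges used towards
$x$. Thus $(\eta,k)\mapsto F$ is injective. It is onto, because by
\eqref{e:dhar} and Cramer's rule the number of pairs is
$\tau_V(\Delta_V^{-1})_{oo}=\det\Delta_{V\setminus\{o\}}=|\cF_{\{o,s\}}|$.

In (ii), the branch lies in $W^\circ$. All of it is burnt by the end of phase
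1. Otherwise, the edge of the branch leading to its first unburnt vertex would
have been used in phase 1 without success, and would not be in $F$. Now the
$k$-th wave does not change the heights in $W^\circ$. So $o$ is unstable again,
and the vertices burnt in phase 1 can again be toppled in the same order. This
proves (ii). In (iii), $o$ does not get all its grains back, and so is stable
after the wave.
\end{proof}

In a spanning tree of $\Gamma_V$, the \emph{past} of $o$ is the set of vertices
whose path to $s$ contains $o$. The following comparison with the last wave is
known \cite{bhj,hut}.

\begin{lemma}\label{lem:past}
For $r\ge1$,
\[
 \PP_{\{s\}}(\text{the past of $o$ reaches distance $r$ from $o$})
 \le\deg(o)\,\mu_V(R_o\ge r).
\]
\end{lemma}

\begin{proof}
Delete the outgoing edge of $o$. This gives a forest in $\cF_{\{o,s\}}$ in
which $T_o$ is the past of $o$, and $o$ is adjacent to $T_s$. Each forest arises
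from at most $\deg(o)$ trees. By Proposition \ref{prop:waves} (iii), these
forests correspond to last waves, so different ones come from different $\eta$.
\end{proof}

\section{Finiteness of avalanches}\label{sec:finite}

In this section we derive Theorem \ref{thm:general} from the maximal
inequality, which we now state. Consider a finite connected multigraph without
loops, and a finite measure $\nu$ on its vertices. For a set of roots $Z$ and a
set of vertices $K$, define
\[
 h_Z(K)=\sum_y\nu(y)\Pr\nolimits_y(\text{the walk stopped on hitting $Z$
 visits $K$}).
\]
The initial and final positions count as visits. We write $h_Z(b)$ for
$h_Z(\{b\})$. By \eqref{e:wilson}, if $b\in Z$ then $h_Z(b)$ is the mean of
$\nu(T_b)$ under $\PP_Z$.

\begin{proposition}\label{prop:max}
For every $Z$, every $b\in Z$ and every $\lambda>0$,
\[
 \PP_Z\big(\text{$T_b$ has a branch $\beta$ with $h_Z(\beta)\ge\lambda$}\big)
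 \le\frac{6\,h_Z(b)}{\lambda}.
\]
\end{proposition}

The proof is in Section \ref{sec:max}. Here we use the following special case,
in which $\Ceff^V$ denotes effective conductance in $\Gamma_V$.

\begin{lemma}\label{lem:count}
Let $\gamma$ be a self-avoiding path in $\Gamma_V$, and let $\tau_V(\gamma)$ be
the number of spanning trees that contain it. Let $b\notin\gamma$ and
$\lambda>0$. Then at most $6\tau_V(\gamma)/\lambda$ forests in
$\cF_{\gamma\cup\{b\}}$ have a branch $\beta$ of $T_b$ with
$\Ceff^V(\gamma,\beta)\ge\lambda$.
\end{lemma}

\begin{proof}
Put $Z=\gamma\cup\{b\}$. Let $\nu$ vanish on $\gamma$, and for $y\notin\gamma$
let $\nu(y)$ be the number of edges between $y$ and $\gamma$. For a path
$\beta$ from $b$, the quantity $h_Z(\beta)$ is the current into $\gamma$ when
$\beta$ is held at voltage one and $\gamma$ at voltage zero. So
$h_Z(\beta)=\Ceff^V(\gamma,\beta)$.

The product $|\cF_Z|\,h_Z(b)$ counts the pairs $(F,e)$ in which $e$ is an edge
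between $\gamma$ and $T_b$. For such a pair, $F\cup\gamma\cup\{e\}$ is a
spanning tree. It determines the pair, since $e$ is the last edge of its path
from $b$ to $\gamma$. Hence $|\cF_Z|\,h_Z(b)\le\tau_V(\gamma)$, and Proposition
\ref{prop:max} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (i) (assuming Proposition
\ref{prop:max})]
Fix vertices $o,z$ with $\dist(o,z)=2\rho$. Let $V$ be a finite set containing
them, such that all components of $\Gamma\setminus V$ are infinite. Such sets
exhaust $\Gamma$: add to a ball the finite components of its complement.

We use the following remark twice. Let $\pi,\pi'$ be disjoint paths in
$\Gamma_V$, with $s$ an endpoint of $\pi'$. Regard $\pi'$ as a subset of
$\Gamma$, by replacing $s$ with $\Gamma\setminus V$. Then every component $L$
of this subset is infinite, and
\begin{equation}\label{e:lift}
 \Ceff^V(\pi,\pi')\ge\Ceff(\pi,L).
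\end{equation}
Indeed, a function on $\Gamma_V$ is a function on $\Gamma$ that is constant
outside $V$, and its energy is the same in both graphs.

Suppose first that $z\in\cC_o$, and let $F$ be the forest of the last wave that
contains $z$. Let $\gamma$ be the branch from $o$ to $z$. By Proposition
\ref{prop:waves} (ii), some $x\in\gamma$ has a neighbour in $T_s$. Let $\beta$
be the branch from $s$ to that neighbour. One of $o,z$ is at distance at least
$\rho$ from $x$. So \eqref{e:lift}, with $L$ containing a neighbour of $x$,
gives $\Ceff^V(\gamma,\beta)\ge\lambda(1,\rho)$. Removing the edges of $\gamma$
identifies the forests of $\cF_{\{o,s\}}$ that contain $\gamma$ with
$\cF_{\gamma\cup\{s\}}$. We apply Lemma \ref{lem:count} with $b=s$, and sum over
the paths $\gamma$ from $o$ to $z$ in $V$. A spanning tree contains at most one
of them. Therefore
\begin{equation}\label{e:first}
 \mu_V(z\in\cC_o)\le\frac1{\tau_V}\sum_\gamma
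 \frac{6\,\tau_V(\gamma)}{\lambda(1,\rho)}\le\frac6{\lambda(1,\rho)}.
\end{equation}

Suppose next that $z\notin\cC_o$ and $R_o\ge r$. Let $F$ be the forest of the
first wave that reaches distance $r$ from $o$. This time $z\in T_s$. Let
$\gamma$ be the branch from $s$ to $z$, and let $\beta$ be a branch of $T_o$
that reaches distance $r$. By \eqref{e:lift}, with $L$ containing $z$, we have
$\Ceff^V(\gamma,\beta)\ge\lambda(2\rho,r)$. Lemma \ref{lem:count} with $b=o$,
summed over the paths $\gamma$ from $s$ to $z$ that avoid $o$, gives
\begin{equation}\label{e:second}
 \mu_V(z\notin\cC_o,\ R_o\ge r)\le\frac6{\lambda(2\rho,r)}.
\end{equation}
Adding \eqref{e:first} and \eqref{e:second} proves \eqref{e:general} for
$\mu_V$. The bound tends to zero if we let $r\to\infty$ and then
$\rho\to\infty$.

It remains to show that $\mu$ exists, since \eqref{e:general} then passes to the
limit. The uniform spanning trees of $\Gamma_V$ converge weakly to the wired
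spanning forest of $\Gamma$, whose trees are infinite \cite[Chapter 10]{lp}.
J\'arai and Werning \cite{jw} proved that $\mu$ exists whenever almost surely
each of these trees has one end. Consider the cylinder event that there are two
paths of tree edges from $o$ to distance $r$, disjoint except at $o$. In a
spanning tree of $\Gamma_V$, with $V$ large, one of two such paths lies in the
past of $o$. By Lemma \ref{lem:past} and the bound just proved, the probability
of this event in the wired forest tends to zero as $r\to\infty$. So almost
surely no doubly infinite path passes through $o$. As $o$ was arbitrary, all
trees have one end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (ii)]
It is enough to show that
\begin{equation}\label{e:log}
 \lambda(\rho,r)\ge c\log(r/\rho)-C,
\end{equation}
and then to take $\rho=\lfloor\sqrt r\rfloor$ in \eqref{e:general}.

By assumption there are maps $\phi:\Gamma\to\Z^2$ and $\psi:\Z^2\to\Gamma$, and
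an integer $M$, with the following properties. Both maps send neighbours to
vertices at distance at most $M$, and both compositions move each vertex by at
most $M$. Let $x,K,L$ be as in the definition of $\lambda(\rho,r)$, and put
$n(v)=\|\phi(v)-\phi(x)\|_\infty$. Then $n$ changes by at most $M$ along an
edge, and
\[
 \frac{\dist(x,v)}{2M}-1\le n(v)\le M\,\dist(x,v).
\]

Let $j$ be an integer with $M\rho\le j\le r/(2M)-1$. Since $K$ and $L$ are
connected, there are $u\in K$ and $u'\in L$ at which $|n-j|\le M$. Join
$\phi(u)$ to $\phi(u')$ in $\Z^2$ by going to the boundary of the square of
radius $j$ about $\phi(x)$, and following that boundary. Apply $\psi$ to this
path, add $u$ and $u'$ at its ends, and interpolate by geodesics. After erasing
loops, we have a path from $K$ to $L$ of length at most $M'j$, along which
$|n-j|\le M'$. Here $M'$ is an integer depending only on $M$.

If $f=0$ on $K$ and $f=1$ on $L$, then by the Cauchy--Schwarz inequality the
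energy of $f$ on this path is at least $1/(M'j)$. The paths belonging to
different multiples $j$ of $2M'+1$ are disjoint. Summing over them gives
\eqref{e:log}.
\end{proof}

\section{A maximal inequality for spanning forests}\label{sec:max}

In this section we prove Proposition \ref{prop:max}. The finite multigraph and
the measure $\nu$ are fixed throughout.

\subsection{Pruning by random walks}

Let $F\in\cF_Z$, and let $X$ be a walk stopped on hitting $Z$. To \emph{update}
$F$ by $X$, replace the outgoing edge of each vertex outside $Z$ that $X$
visits by the edge along which $X$ last leaves that vertex. From any visited
vertex, the new edges lead to the endpoint of $X$. In particular, the result is
again in $\cF_Z$. The next lemma is a form of the Markov chain tree theorem;
see \cite{at} and \cite[Section 4.4]{lp}.

\begin{lemma}\label{lem:update}
For every vertex $y$, updating by an independent random walk from $y$ preserves
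$\PP_Z$.
\end{lemma}

\begin{proof}
We may assume $y\notin Z$. Identify $Z$ to one state $\partial$, and let $\pi$
be a strictly positive probability measure on the other vertices. Consider the
Markov chain that moves as simple random walk, except that from $\partial$ it
jumps according to $\pi$. Let $p(e)$ be the probability of the directed edge
$e$. Give a spanning tree $T$, directed towards an arbitrary root, the weight
$p(T)=\prod_{e\in T}p(e)$.

The chain drives a chain on such trees: when the root moves along $e$, add $e$
and delete the outgoing edge of the new root. Given a tree $T'$ and an edge $f$
out of its root, exactly one pair $(T,e)$ leads to $T'$ by deleting $f$. Namely,
$e$ is the edge entering that root in the cycle of $T'\cup\{f\}$. For this pair
$p(T)p(e)=p(T')p(f)$. Summing over $f$ shows that the weights form a stationary
measure.

Hence their restriction to the trees rooted at $\partial$ is stationary for the
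chain observed only at such trees. This restriction is a multiple of $\PP_Z$,
and one step of the observed chain is an update by a walk with initial law
$\pi$. Now let $\pi$ tend to the point mass at $y$.
\end{proof}

Fix $b\in Z$. For a path $\alpha$ from $b$, with last vertex $\alpha^+$, define
\[
 w(\alpha)=\PP_Z(\alpha\subseteq F)\,h_{Z\cup\alpha}(\alpha^+).
\]
Applying \eqref{e:wilson} with the roots $Z\cup\alpha$, we see that
\begin{equation}\label{e:w}
 w(\alpha)=\sum_y\nu(y)\,\PP_Z(\text{$y\in T_b$, and the branch from $b$ to
 $y$ starts with $\alpha$}).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $\cA$ and $\cB$ be families of paths from $b$. Assume that no member of
$\cA$ is an initial segment of another, and that every member of $\cB$ has an
initial segment in $\cA$. Then $\sum_{\alpha\in\cA}w(\alpha)\le h_Z(b)$.
Suppose further that for some $q\ge0$ and all $\alpha\in\cA$,
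\begin{equation}\label{e:hyp}
 \PP_Z(\text{$T_b$ has a branch in $\cB$ starting with $\alpha$}
 \mid\alpha\subseteq F)\le q\,h_{Z\cup\alpha}(\alpha^+).
\end{equation}
Then for every $t>0$,
\[
 \PP_Z(\text{$T_b$ has a branch in $\cB$})
 \le t\,h_Z(b)+q\sum_{\alpha\in\cA}w(\alpha)\,e^{-t\,h_Z(\alpha)}.
\]
\end{lemma}

\begin{proof}
For fixed $y$, the events in \eqref{e:w} are disjoint as $\alpha$ runs over
$\cA$. This gives the first claim.

Let $F$ have law $\PP_Z$. Independently, take a Poisson collection of walks
stopped at $Z$, with intensity $t\sum_y\nu(y)\Pr_y$. Update $F$ by these walks,
in a uniformly random order. By Lemma \ref{lem:update}, the resulting forest
$F'$ has law $\PP_Z$.

The probability that one of the walks ends at $b$ is at most $t\,h_Z(b)$.
Suppose that none does. Each update then attaches all the visited vertices to a
root other than $b$. So a branch of $T_b$ after the update contains no visited
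vertex, and was already a branch before it. Consequently, if $F'$ has a branch
in $\cB$, then $F$ has a branch in $\cB$ whose initial segment $\alpha\in\cA$
is avoided by all the walks.

A given $\alpha$ is avoided with probability $e^{-th_Z(\alpha)}$, independently
of $F$. By \eqref{e:hyp}, the probability that $F$ has a branch in $\cB$
starting with $\alpha$ is at most $q\,w(\alpha)$. A union bound over $\alpha$
completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}

A walk that visits a path from $b$ has a positive chance to follow it to $b$.
So if $h_Z(b)=0$, then $h_Z(\beta)=0$ for all branches $\beta$. Also, there are
finitely many pairs $(Z,b)$, and $h_Z$ is bounded by the total mass of $\nu$.
Hence there is a smallest finite constant $K\ge0$ such that
\begin{equation}\label{e:K}
 \PP_Z\big(\text{$T_b$ has a branch $\beta$ with $h_Z(\beta)\ge\lambda$}\big)
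 \le K\,h_Z(b)/\lambda
\end{equation}
for all $Z$, $b\in Z$ and $\lambda>0$. We have to show that $K\le6$.

Fix $Z,b,\lambda$. Let $\cB$ consist of the paths $\beta$ from $b$ with
$h_Z(\beta)\ge\lambda$. Let $\cA$ consist of the paths $\alpha$ from $b$ with
$h_Z(\alpha)\ge\lambda/2$, no proper initial segment of which has this
property. Suppose that $\beta\in\cB$ consists of $\alpha\in\cA$ followed by a
path $\beta'$ from $\alpha^+$. A walk that visits $\beta$, but not
$\alpha\setminus\{\alpha^+\}$, visits $\beta'$ no later than it hits
$Z\cup\alpha$. Therefore
\[
 h_{Z\cup\alpha}(\beta')\ge h_Z(\beta)-h_Z(\alpha\setminus\{\alpha^+\})
 \ge\lambda/2.
\]
Applying \eqref{e:K} to the roots $Z\cup\alpha$, the root $\alpha^+$ and the
level $\lambda/2$, we obtain \eqref{e:hyp} with $q=2K/\lambda$.

Now use Lemma \ref{lem:rec} with $t=3/\lambda$. It shows that the left hand
side of \eqref{e:K} is at most $(3+2e^{-3/2}K)\,h_Z(b)/\lambda$. Since
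$2e^{-3/2}<1/2$, the minimality of $K$ gives $K\le3+K/2$, that is, $K\le6$.
\qed

\section{The radius of waves in dimensions $d\ge3$}\label{sec:high}

Let $\Gamma=\Z^d$ with $d\ge3$, and write $\kappa=\kappa_d$. Let
$B(a)=\{x:|x|\le a\}$ be the Euclidean ball.

\begin{proposition}\label{prop:high}
Let $r\ge2$ and $V\supseteq B(2r)$, and add a grain at $0$. The
$\mu_V$-expected number of waves that are not contained in $B(r)$ is at most
$C/\kappa(r)$.
\end{proposition}

If $R_0\ge r$, then some wave leaves $B(r/d)$. So the proposition completes the
proof of Theorem \ref{thm:zd}. For $d=3$ the proposition is sharp, since by
\eqref{e:dhar} the expected number of waves containing a given $z$ is of order
$1/|z|$ when $V$ is large.

The idea is that a typical branch reaching distance $r$ has capacity of order
$\kappa(r)$. To deal with the untypical branches, we apply Lemma \ref{lem:rec}
in a sequence of thinner and thinner shells.

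\subsection{Reduction to a capacity estimate}

We work in $\Gamma_V$. For $y\in V$ let $\nu(y)$ be the number of edges from $y$
to $s$, and let $\nu(s)=0$. The roots will be $Z=D\cup\{s\}$, with
$D\subseteq B(r)$. Let $\Es(x)$ be the probability that the walk from $x$ hits
$s$ before $D$. Let $G_Z(x,y)$ be the expected number of its visits to $y$
before it hits $Z$. This is symmetric, and is bounded by the Green function
$G(x,y)$ of simple random walk on $\Z^d$. By symmetry,
\begin{equation}\label{e:rev}
 \sum_y\nu(y)\,G_Z(y,x)=2d\,\Es(x),\qquad x\in V\setminus D.
\end{equation}
The standard estimate for the probability of never hitting a ball
\cite[Section 6.4]{ll} gives
\begin{equation}\label{e:escape}
 \Es(x)\ge c\,m/r\qquad
 \text{if $D\subseteq B(a)$, $0\le a\le r$, $1\le m\le r$ and $|x|\ge a+m$.}
\end{equation}

For $1\le\ell\le r$, let $q(\ell)$ be the least non-negative number such that
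\[
 \PP_Z(T_b\not\subseteq B(r))\le q(\ell)\,h_Z(b)\qquad
 \text{for all $D\subseteq B(r-\ell)$ and $b\in D$.}
\]
If a branch $\beta$ contains a vertex $x\notin B(r)$, then \eqref{e:rev} and
\eqref{e:escape} give $h_Z(\beta)\ge h_Z(x)\ge 2d\,\Es(x)/G(0,0)\ge c/r$. So by
Proposition \ref{prop:max},
\begin{equation}\label{e:crude}
 q(\ell)\le Cr.
\end{equation}

\begin{lemma}\label{lem:cap}
There are $c_0\in(0,1)$ and $m_0\ge8$, depending only on $d$, for which the
following holds. Let $m\ge m_0$, $a\ge0$ and $a+m\le r$. Let
$b\in D\subseteq B(a)$, with $h_Z(b)>0$. Let $\cA$ be the family of paths from
$b$ stopped at their first vertex outside $B(a+m-1)$. Then $w(\alpha)/h_Z(b)$ is
a probability distribution on $\cA$, and under it
\[
 h_Z(\alpha)\ge c_0\,(m/r)^2\kappa(m)
\]
with probability at least $c_0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:high} (assuming Lemma
\ref{lem:cap})]
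By Proposition \ref{prop:waves}, the expected number of waves in question is
\[
 \frac{|\cF_{\{0,s\}}|}{\tau_V}\,\PP_{\{0,s\}}(T_0\not\subseteq B(r)).
\]
This is at most $q(r)$, because $|\cF_{\{0,s\}}|\,h_{\{0,s\}}(0)\le\tau_V$ by
the proof of Lemma \ref{lem:count} with $\gamma=\{s\}$.

Choose $\theta\in(0,1/2]$ so small that
$\chi=(1-c_0/2)(1-\theta)^{-4}<1$. By \eqref{e:crude}, we may assume that
$\theta r\ge m_0$. Let $\ell\le r$ be such that $m=\theta\ell\ge m_0$, and put
$a=r-\ell$. We apply Lemma \ref{lem:rec}, with $\cA$ as in Lemma \ref{lem:cap}
and with $\cB$ the family of paths from $b$ that leave $B(r)$. Every
$\alpha\in\cA$ lies in $B(a+m)=B(r-(1-\theta)\ell)$. So \eqref{e:hyp} holds with
$q=q((1-\theta)\ell)$. Take
\[
 t=\frac{(r/m)^4}{c_0\,\kappa(r)}.
\]
Since $\kappa(m)\ge(m/r)^2\kappa(r)$, Lemma \ref{lem:cap} shows that
$t\,h_Z(\alpha)\ge1$ with probability at least $c_0$. Hence
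$\sum_\alpha w(\alpha)e^{-th_Z(\alpha)}\le(1-c_0/2)\,h_Z(b)$, which is also true
when $h_Z(b)=0$. We conclude that
\[
 q(\ell)\le\frac{(r/\ell)^4}{c_0\,\theta^4\kappa(r)}
 +\Big(1-\frac{c_0}2\Big)\,q((1-\theta)\ell).
\]

Put $\ell_k=(1-\theta)^kr$ and $Q_k=(\ell_k/r)^4\kappa(r)\,q(\ell_k)$. We have
shown that $Q_k\le C+\chi Q_{k+1}$ as long as $\theta\ell_k\ge m_0$. At the
first $k$ with $\theta\ell_k<m_0$ we have $1\le\ell_k\le C$. For this $k$,
\eqref{e:crude} and $\kappa(r)\le Cr^2$ give $Q_k\le C$. Since $\chi<1$, it
follows that $\kappa(r)q(r)=Q_0\le C$.
\end{proof}

\subsection{Proof of the capacity estimate}

We compare the hitting of a loop-erased walk with the hitting of the walk
itself. The exchange of futures used for this is due to Lyons, Peres and
Schramm \cite{lps}.

\begin{proof}[Proof of Lemma \ref{lem:cap}]
We first identify the distribution of $\alpha$. Choose uniformly a pair $(F,e)$,
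where $F\in\cF_Z$ and $e$ is an edge between $T_b$ and $s$. The path from $b$ to
$s$ in $F\cup\{e\}$ has exactly one initial segment in $\cA$. By \eqref{e:w},
this segment has the distribution $w(\alpha)/h_Z(b)$. The forest $F\cup\{e\}$ is
uniform among those in $\cF_{Z\setminus\{b\}}$ that join $b$ to $s$. By Wilson's
theorem, the path is therefore the loop-erasure of a walk from $b$, conditioned
to hit $s$ before $D\setminus\{b\}$. The part of the walk before its last visit
to $b$ does not affect the loop-erasure. So we may take $\alpha$ to be the
initial segment of $\LE(X)$, where $X$ is a walk from $b$ conditioned to hit $s$
before returning to $D$. After its first step, $X$ is the Doob transform of
simple random walk by $\Es$. We call this Markov chain the conditioned chain.

Let $\sigma$ be the first time at which $|X_\sigma|>a+m/2$. We condition on
$X[0,\sigma]$ for the rest of the proof. Put
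\[
 \varepsilon=\Es(X_\sigma),\qquad U=\{x:|x-X_\sigma|\le m/8\},\qquad
 n=\lceil m^2\rceil.
\]
Let $\zeta$ be the minimum of $\sigma+n$ and the first time after $\sigma$ at
which $X$ is outside $U$. Then $X[0,\zeta-1]\subseteq B(a+m-1)$. The function
$\Es$ is harmonic within distance $m/4$ of $X_\sigma$. By Harnack's inequality
\cite[Section 6.3]{ll}, $c\varepsilon\le\Es\le C\varepsilon$ on $U$. So any
finite path in $U$ has comparable probabilities under the conditioned chain and
under simple random walk $(S_k)$. We have
$\E\,G(S_0,S_k)=\sum_{j\ge k}\Pr_0(S_j=0)\le C(k+1)^{1-d/2}$. Therefore, if
$m_0$ is large enough,
\begin{equation}\label{e:moments}
 \E(\zeta-\sigma)\ge cn,\qquad
 \E\sum_{\sigma\le i,i'<\zeta}G(X_i,X_{i'})
 \le Cn\sum_{k=1}^{n}k^{1-d/2}\le\frac{Cn^2}{\kappa(m)}.
\end{equation}

Let $\bM$ be the measure $\sum_y\nu(y)\Pr_y$ on walks $Y$ stopped at $Z$,
restricted to those that end at $s$. By \eqref{e:rev},
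$\sum_j\bM(Y_j=x)=2d\,\Es(x)^2$ for $x\in V\setminus D$. Given $Y[0,j]$, the
future of $Y$ is the conditioned chain. Let $J$ be the number of pairs $(i,j)$
with $\sigma\le i<\zeta$ and $X_i=Y_j$. For fixed $X$,
\begin{equation}\label{e:J}
\begin{split}
 c\,\varepsilon^2(\zeta-\sigma)&\le\int J\,d\bM\le C\varepsilon^2n,\\
 \int J^2\,d\bM&\le4d\sum_{\sigma\le i,i'<\zeta}
   \Es(X_i)\,G(X_i,X_{i'})\,\Es(X_{i'}).
\end{split}
\end{equation}

Consider a pair $(i,j)$ counted by $J$. Let $u$ be the earliest vertex of the
path $\LE(X[0,i])$ that is visited by $X$ from time $i$ on. Let $v$ be the
earliest vertex of the same path that is visited by $Y$ from time $j$ on. Call
the pair successful if $v$ comes no later than $u$, and let $J'$ be the number
of successful pairs. The part of $\LE(X[0,i])$ up to $u$ is never erased, and it
lies in $B(a+m-1)$. So it is contained in $\alpha$. Hence $J'>0$ implies that
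$Y$ visits $\alpha$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
 h_Z(\alpha)\ge\bM(J'>0)\ge\frac{\big(\int J'\,d\bM\big)^2}{\int J^2\,d\bM}.
\end{equation}

Whether $(i,j)$ is counted by $J$ depends only on $X[0,i]$ and $Y[0,j]$. Given
these, if it is counted, the two futures are independent copies of the
conditioned chain, started at the same vertex. So the pair is successful with
conditional probability at least $1/2$. By \eqref{e:moments} and \eqref{e:J},
\[
 \E\int J'\,d\bM\ge\frac12\,\E\int J\,d\bM\ge c\,\varepsilon^2n.
\]
As $\int J'\,d\bM\le C\varepsilon^2n$ always, there is $c_1>0$ such that
$\int J'\,d\bM\ge c_1\varepsilon^2n$ with probability at least $2c_1$. By
\eqref{e:moments}, \eqref{e:J} and Markov's inequality,
$\int J^2\,d\bM\le C\varepsilon^2n^2/\kappa(m)$ with probability at least
$1-c_1$. When both events occur, \eqref{e:cs} gives
$h_Z(\alpha)\ge c\,\varepsilon^2\kappa(m)$. Finally, $\varepsilon\ge cm/r$ by
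\eqref{e:escape}.
\end{proof}

\section{Transitive graphs}\label{sec:trans}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
The transient case is known. On a transient transitive graph, every tree of the
wired spanning forest has one end \cite{lms}. Hence $\mu$ exists \cite{jw}. On a
transient graph with this one-end property, the argument of \cite{jr} gives the
finite avalanche property; see \cite[Section 9.1]{jarai}.

A recurrent transitive graph is quasi-isometric to $\Z$ or to $\Z^2$
\cite[Theorem 5.13]{woess}. Theorem \ref{thm:general} covers the second
possibility.

Suppose, then, that $\Gamma$ is quasi-isometric to $\Z$. It is recurrent, and
there is a finite set $K$ such that $\Gamma\setminus K$ has two infinite
components $U$ and $U'$. Given $r$, choose $y\in U$ and $y'\in U'$ at distance
at least $r$ from $K$. For $V$ containing $K,y,y'$, let $p_V(v)$ be the
probability that the first vertex outside $V$ visited by the walk from $v$ lies
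in $U$. The difference $|p_V(y)-p_V(y')|$ is at most the probability that the
walk from $y$ leaves $V$ before hitting $y'$. By recurrence, it tends to zero as
$V\uparrow\Gamma$.

By Wilson's theorem, the path from $y$ to $s$ in the uniform spanning tree of
$\Gamma_V$ meets $K$ with probability at least $1-p_V(y)$. The path from $y'$
does so with probability at least $p_V(y')$. One of these numbers is at least
$1/2-o(1)$. On either event, the past of some $x\in K$ reaches distance $r$ from
$x$. By Lemma \ref{lem:past}, every limit point $\mu'$ of the measures $\mu_V$
satisfies
\[
 \sum_{x\in K}\deg(x)\,\mu'(R_x\ge r)\ge\frac12 .
\]
Letting $r\to\infty$, we find $x\in K$ with $\mu'(R_x=\infty)>0$.
\end{proof}

\section{The stationary process in dimension two}\label{sec:process}

We finish by extending the dynamical results of \cite{jr} to $\Z^2$. The tail
bound takes the place of the Green function, which is not available here.

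By Theorem \ref{thm:zd}, the stabilization $a_x\eta$ of $\eta+\delta_x$ is
defined for $\mu$-almost every $\eta$. Let $f$ be a function of finitely many
heights. On $\{R_x<r\}$, the functions $f\circ a_x$ and $f\circ a_{x,V}$, for
all large $V$, agree with one function of finitely many heights. Since $a_{x,V}$
preserves $\mu_V$, weak convergence gives
\[
 \Big|\int f\circ a_x\,d\mu-\int f\,d\mu\Big|\le4\|f\|_\infty\,\mu(R_x\ge r).
\]
So $a_x$ preserves $\mu$. Consequently all finite products of the $a_x$ are
defined almost surely, and by the Abelian property the order of the factors does
not matter. Fix an enumeration $x_1,x_2,\dots$ of $\Z^2$.

\begin{theorem}
Let $\varphi:\Z^2\to(0,\infty)$ satisfy
\[
 \sum_{x\in\Z^2}\frac{\varphi(x)}{\log(2+|x|)}<\infty.
\]
Let $\eta$ have law $\mu$, and let $N_t(x)$ be Poisson processes with rates
$\varphi(x)$, independent of each other and of $\eta$. Then for every $t\ge0$
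the limit
\[
 \eta_t=\lim_{n\to\infty}\prod_{k\le n}a_{x_k}^{N_t(x_k)}\eta
\]
exists almost surely, and $(\eta_t)$ is a stationary Markov process with
marginal $\mu$. It is mixing: its semigroup satisfies $P_tf\to\int f\,d\mu$ in
$L_2(\mu)$ for every $f\in L_2(\mu)$.
\end{theorem}

\begin{proof}
Call $m:\Z^2\to\{0,1,\dots\}$ admissible if $\sum_xm(x)/\log(2+|x|)<\infty$.
Almost surely, all the $N_t$ are admissible. For admissible $m$, let
$A_{m,n}=\prod_{k\le n}a_{x_k}^{m(x_k)}$. Since each $a_x$ preserves $\mu$, for
every vertex $y$ we have
\[
 \mu\big((A_{m,n}\eta)(y)\ne(A_{m,n-1}\eta)(y)\big)
 \le m(x_n)\,\mu\big(R_{x_n}\ge\dist(x_n,y)-1\big).
\]
This is summable in $n$, by Theorem \ref{thm:general} (ii). So
$A_m\eta=\lim_nA_{m,n}\eta$ exists almost surely, and $A_m$ preserves $\mu$.

The isometry $U_mf=f\circ A_m$ of $L_2(\mu)$ is the strong limit of the
isometries $f\mapsto f\circ A_{m,n}$. Hence $U_{m+m'}=U_mU_{m'}$, which means
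that $A_{m+m'}=A_{m'}\circ A_m$ almost surely. It follows that
$\eta_{t+u}=A_{N_{t+u}-N_t}\eta_t$ almost surely. By independence of the
increments, $(\eta_t)$ is a stationary Markov process, with $P_t=\E\,U_{N_t}$.

If $f=g\circ a_x-g$, then $P_tf=\E(U_{N_t+\delta_x}g-U_{N_t}g)$. The norm of
this function is at most $2\|g\|_2$ times the total variation distance between
the laws of $N_t(x)$ and $N_t(x)+1$, and so tends to zero. It remains to show
that a function $f$ orthogonal to all the $g\circ a_x-g$ is constant. Taking
$g=f$ gives $f\circ a_x=f$ almost surely, for all $x$.

From here we argue as in \cite[Section 10]{jr}. Choose a set $\Omega'$ of full
measure that is mapped into itself by every $a_x$, and on which $f\circ a_x=f$
for every $x$. Suppose that $\eta,\eta'\in\Omega'$ differ at finitely many
vertices. The stabilization of $\max(\eta,\eta')$ is reached from either of them
by finitely many additions, and so $f(\eta)=f(\eta')$. Thus $f$ is almost surely
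equal to a tail measurable function. The tail $\sigma$-field of $\mu$ is trivial
for every $d\ge2$ \cite[Section 9]{jr}, so $f$ is constant.
\end{proof}

\end{document}
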